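\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bn}{\mathbf n}

\begin{document}
\title{Dependent theories and generic pairs in singular cardinals}
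\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that a dependent theory $T$ has a unique generic pair of models in every measurable $\lambda>|T|$, and later in every $\lambda=\lambda^{<\lambda}>|T|+\beth_\omega$. Assuming instances of G.C.H., we decide the question for all $\lambda>|T|$, singular cardinals included. The pair is unique except when $T$ is unstable and $\lambda$ is a singular fixed point of the aleph function, in which case there are $\lambda^+$ pairs. The main step is a classification up to conjugacy, in ZFC, of the types over a special model whose cardinality is a singular strong limit but not a fixed point.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\smallskip

\noindent\S1\quad Covering external sets
\begin{quote}
[An externally definable set is the union of fewer than $\kappa$ uniformly defined pieces, whose small subsets lie in internally definable subsets of the given set.]
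\end{quote}

\noindent\S2\quad The extension theorem
\begin{quote}
[We extend maps preserving external relations, even when the domain is already larger than the cofinalities involved.]
\end{quote}

\noindent\S3\quad Types over special models
\begin{quote}
[We give a criterion for conjugacy. It bounds the number of conjugacy classes and it survives unions of chains.]
\end{quote}

\noindent\S4\quad Singular fixed points
\begin{quote}
[If $\lambda=\aleph_\lambda$ is singular and $T$ has the strict order property, no pair over the special model is universal.]
\end{quote}

\noindent\S5\quad Consequences for generic pairs
\begin{quote}
[We prove the main theorem.]
\end{quote}

\section{Introduction}

A complete first order theory $T$ is \emph{dependent}, or NIP, if every uniformly definable family of sets has finite VC-dimension. Suppose $\lambda>|T|$ and $2^\lambda=\lambda^+$. Then $T$ has a unique saturated model of cardinality $\lambda^+$. Write it as the union of an increasing continuous elementary chain $\langle N_\alpha:\alpha<\lambda^+\rangle$ of models of cardinality $\lambda$. Two such chains agree on a club, up to isomorphism, so the following number depends only on $T$ and $\lambda$.

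\begin{definition}
$\bn_{\lambda,2}(T)$ is the minimum, over the clubs $E$ of $\lambda^+$, of the number of isomorphism types of pairs $(N_\beta,N_\alpha)$ with $\alpha<\beta$ in $E$ and $\cf(\alpha)=\cf(\beta)=\cf(\lambda)$.
\end{definition}

The generic pair conjecture says that for $\lambda=\lambda^{<\lambda}$ this number is $1$ exactly when $T$ is dependent. Shelah proved the following.
\begin{enumerate}
\item[$\odot_1$] If $T$ is dependent and $\lambda$ is measurable then $\bn_{\lambda,2}(T)=1$. This is the main theorem of \cite{900}; see \cite{KLS} for finite diagrams.
\item[$\odot_2$] The same holds if $\lambda=\lambda^{<\lambda}>|T|+\beth_\omega$, by \cite{950}.
\item[$\odot_3$] Uniqueness fails for independent $T$ and $\lambda=\lambda^{<\lambda}$, by \cite{877} and \cite{906}.
\end{enumerate}

All of this concerns regular $\lambda$, where the relevant $N_\alpha$ are saturated. If $\lambda$ is a singular strong limit they are special, hence again unique, and the same question arises. It is remarked in \cite[\S0]{900} that the analysis of \cite{950} carries over to special models, but we know of no result on generic pairs in singular cardinals. The answer turns out to depend on the cardinal.

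\begin{theorem}[Main Theorem]\label{main}
Let $T$ be dependent, $\lambda=2^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$.
\begin{enumerate}
\item[(A)] If $T$ is unstable and $\lambda=\aleph_\lambda$ is singular, then $\bn_{\lambda,2}(T)=\lambda^+$.
\item[(B)] In every other case $\bn_{\lambda,2}(T)=1$, provided that
\begin{enumerate}
\item[$(*)$] if $\aleph_0<\cf(\lambda)<\lambda$, then $T$ has saturated models in unboundedly many regular cardinals below $\lambda$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition $(*)$ is vacuous if $\lambda$ is regular or of countable cofinality. It holds for stable $T$ (use the cardinals $(2^\nu)^+$ with $\nu\ge|T|$), and it follows from G.C.H. So under G.C.H. the theorem computes $\bn_{\lambda,2}(T)$ for every dependent $T$ and every $\lambda>|T|$. For example, real closed fields then have a unique generic pair in $\aleph_\omega$ and in $\aleph_{\omega_1}$, while even dense linear orders have none in the first fixed point.

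Our subject is the singular case; the regular one costs only a few more lines. On the way we extend the recounting of types of \cite{950} from saturated to special models.

\begin{theorem}\label{count}
Let $T$ be dependent, let $\lambda=\aleph_\alpha$ be a singular strong limit, and let $M$ be a special model of $T$ of cardinality $\lambda$. If $|T|+|\alpha|\le\theta<\lambda$, then there are at most $2^\theta$ complete types in $\theta$ variables over $M$, up to automorphisms of $M$.
\end{theorem}

\centerline{$*\qquad*\qquad*$}
\medskip

What is the difficulty? Over a saturated model one first names a small set witnessing all the small cofinalities of a type, and then goes back and forth. A special model is a union of levels $M_i$, and the witnesses need not lie in one level. Already for linear orders, a countable tuple may have a cut of cofinality $\aleph_1$ whose cofinal sequence first appears in $M_i$, for each $i<\omega$. Such a sequence has to be matched after the much larger model $M_{i-1}$ has been matched. This relative problem is solved in \S2.

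Several ideas come from earlier work. The general plan, to count suitably closed tuples and to show that their description survives unions, is that of \cite{900} and \cite{950}. The rank in \S1 is a local relative of the maximal decompositions of \cite[\S2]{900}. The repeated splitting of large sets in \ref{cover} is in the spirit of the partition theorems of \cite[\S4]{950} and of the proof in \cite{BBKS}, where an argument like \ref{obs} also appears. Combining honest definitions with the $(p,q)$-theorem, as in \ref{fincov}, goes back to \cite{CS2}.

\begin{notation}
1) $L$ is the language of $T$. Except in \S4, $T$ is dependent.

2) The letters $x,y,z,u,w$ denote finite tuples. A tuple is \emph{from $A$} if its entries lie in $A$. We write $Y_u=\{y:(y,u)\in Y\}$, and $\varphi(y,A)$ for the set of $z$ from $A$ satisfying $\varphi(y,z)$.

3) A subset of $M^n$ is \emph{internal} if it is $L$-definable with parameters from $M$. It is \emph{external} if it is the trace on $M$ of a set definable with parameters in an elementary extension. $M^{\rm Sh}$ is the expansion of $M$ by all external relations.
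\end{notation}

\begin{fact}\label{facts}
Let $M\models T$.

1) (\cite{783}) $M^{\rm Sh}$ is dependent, and every set definable in it is external.

2) (\cite{CS1}; see \cite[\S1]{CS2}) For every external $Z$ there is $\chi(x,w)\in L$ such that each finite subset of $Z$ is contained in some $\chi(M,w)\subseteq Z$ with $w$ from $M$.

3) (\cite{Ma}) For every $\varphi(y,z)\in L$ there are $q,N<\omega$ with the following property. Let $X$ be any set of tuples and $S$ a finite set of tuples. If every $q$ of the sets $X\cap\varphi(M,z)$, $z\in S$, not necessarily distinct, have a common point, then some set of at most $N$ points of $X$ meets all of them.
\end{fact}

\section{Covering external sets}

In this section $M$ is any model of $T$.

\begin{definition}
1) A \emph{test} consists of external sets $W$ and $I$, a uniformly external family $\langle R_w:w\in W\rangle$ of subsets of some $M^n$, and a uniformly external family $\langle W_y:y\in I\rangle$ of subsets of $W$. We demand that $W_G:=W\cap\bigcap_{y\in G}W_y$ is non-empty for every finite $G\subseteq I$.

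2) Let $\bar a=\langle a_l:l<k\rangle$ with $a_l\in M^n$. The \emph{pattern} of $w$ on $\bar a$ is $\{l<k:a_l\in R_w\}$. We call $\bar a$ \emph{$G$-shattered} if every subset of $k$ is the pattern of some $w\in W_G$.

3) For $A\subseteq M$, let $k(A)$ be the largest $k$ such that for every finite $G\subseteq I$ some $\bar a$ of length $k$ from $A$ is $G$-shattered.

4) A \emph{bound for $A$} is a finite $G\subseteq I$ such that no $\bar a$ of length $k(A)+1$ from $A$ is $G$-shattered.
\end{definition}

The number $k(A)$ increases with $A$ and is at most the VC-dimension of the family $\langle R_w\rangle$. Every $A$ has a bound.

\begin{observation}\label{obs}
Let $G$ be a bound for $A$, let $\bar a$ be from $A$ and of length $k(A)$, and let $x\in A^n$. Suppose that every pattern on $\bar a$ is attained by some $w\in W_G$ with $x\in R_w$. Then for some pattern $s$, every $w\in W_G$ with pattern $s$ satisfies $x\in R_w$.
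\end{observation}

\begin{proof}
Otherwise $\bar a^\frown\langle x\rangle$ is $G$-shattered.
\end{proof}

\begin{definition}
For $Z\subseteq M^n$ and $Y\subseteq M^n\times M^m$, the pair $(Y,Z)$ is \emph{$\kappa$-good} if for every $u\in M^m$, every subset of $Y_u$ of cardinality $<\kappa$ is contained in an internal subset of $Z$.
\end{definition}

\begin{theorem}[The Covering Theorem]\label{cover}
Let $Z$ be external and $\kappa$ regular uncountable. Then there is an external $Y$ such that $(Y,Z)$ is $\kappa$-good and $Z$ is the union of fewer than $\kappa$ sections $Y_u$.
\end{theorem}

\begin{proof}
Take $\chi$ from \ref{facts}(2) and use the test
\[
W=\{w:\chi(M,w)\subseteq Z\},\quad R_w=\chi(M,w),\quad I=Z,\quad W_y=\{w\in W:y\in R_w\}.
\]
Choose $B\subseteq M$ of cardinality $<\kappa$ with $k:=k(B)$ maximal. Let $V=\{A:B\subseteq A\subseteq M,\ |A|<\kappa\}$. Call a subset of $V$ \emph{large} if it is cofinal under inclusion, and \emph{null} otherwise. A union of fewer than $\kappa$ null sets is null.

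For $A\in V$ we have $k(A)=k$; fix a bound $G_A$ for $A$. On some large $V_0$ all the $G_A$ have the same size, and we treat them as tuples. For $x\in Z$ and $\bar a$ of length $k$ let
\[
V[x,\bar a]=\{A\in V_0:\bar a\text{ is }(G_A\cup\{x\})\text{-shattered}\}.
\]
Membership of $A$ in this set is expressed by one external relation $\delta(x,\bar a;G_A)$.
\begin{enumerate}
\item[$(*)_1$] Every large $U\subseteq V_0$ has finitely many large subsets $U_1,\dots,U_m$, $m\ge1$, such that for all $x,\bar a$: if every $U_j\cap V[x,\bar a]$ is large, then some $U_j\setminus V[x,\bar a]$ is null.
\end{enumerate}
[Why? Otherwise, given finitely many large subsets of $U$, some $V[x,\bar a]$ splits each of them into two large parts. Starting from $U$ and repeating, we get arbitrarily many sets $V[x,\bar a]$ all of whose Boolean atoms are non-empty. So $\delta$ has the independence property.]

Apply $(*)_1$ to $V_0$, getting $V_1,\dots,V_m$. Apply it again to each of these, getting sets $V_{j,l}\subseteq V_j$. Let $\mathcal U_{j,l}$ be an ultrafilter on $V$ which contains $V_{j,l}$ and no null set. Put
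\[
Y=\{(x,\bar a):x\in Z\text{ and, for some }j,\ V[x,\bar a]\in\mathcal U_{j,l}\text{ for all }l\}.
\]
This set is external. Indeed, if $\delta$ is the trace of $\psi(x,\bar a,G,d)$ and $G^*$ realizes the $\mathcal U_{j,l}$-limit of $\tp(G_A/Md)$, then ``$V[x,\bar a]\in\mathcal U_{j,l}$'' is the trace of $\psi(x,\bar a,G^*,d)$.
\begin{enumerate}
\item[$(*)_2$] Every $x\in Z$ belongs to $Y_{\bar a}$ for some $\bar a$ from $B$.
\end{enumerate}
[Why? For each $j$ choose $A_j\in V_j$ outside all those sets $V_j\cap V[x,\bar a]$, $\bar a$ from $B$, which are null. As $k=k(B)$, some $\bar a$ from $B$ is $(\{x\}\cup\bigcup_jG_{A_j})$-shattered. Then $A_j\in V[x,\bar a]$, so $V_j\cap V[x,\bar a]$ is large, for every $j$. By $(*)_1$ some $V_j\setminus V[x,\bar a]$ is null, and this $j$ witnesses $x\in Y_{\bar a}$.]
\begin{enumerate}
\item[$(*)_3$] $(Y,Z)$ is $\kappa$-good.
\end{enumerate}
[Why? Let $\bar a$ be arbitrary and $\emptyset\ne S\subseteq Y_{\bar a}$, $|S|<\kappa$. By $(*)_1$, for each $x\in S$ some $V_{j,l}\setminus V[x,\bar a]$ is null. Dividing $S$ into finitely many parts, we may assume that $(j,l)$ does not depend on $x$. Choose $A\in V_{j,l}$ which contains the entries of $\bar a$ and of the members of $S$, and belongs to $V[x,\bar a]$ for every $x\in S$. For each $s\subseteq k$ choose $w_s\in W_{G_A}$ with pattern $s$ on $\bar a$. By \ref{obs}, $S\subseteq\bigcup_sR_{w_s}$, which is an internal subset of $Z$.]
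\end{proof}

\section{The extension theorem}

\begin{hypothesis}
1) $|T|\le\theta<\mu$, $\mu$ is regular, and $M,M'$ are $\mu$-saturated models of $T$.

2) $\bM\equiv\bM'$ are expansions of $M,M'$ by at most $\theta$ external relations.

3) $\kappa$ denotes a regular cardinal with $\theta<\kappa\le\mu$.
\end{hypothesis}

\emph{Definable} now means definable in $\bM$ without parameters, and $X'$ is the set in $\bM'$ corresponding to a definable $X$. There are at most $\theta$ definable tests, and they correspond to the definable tests of $\bM'$. A partial map from $M$ to $M'$ is \emph{elementary} if it preserves $L$-formulas, and \emph{strong} if it preserves all definable relations. The notation $f:A\to A'$ means that $f$ is onto $A'$. Everything below applies with the two sides interchanged.

\begin{definition}
1) $A\subseteq M$ is a \emph{$\kappa$-base} if:
\begin{enumerate}
\item[(B1)] for every definable $Z$ there is a definable $Y$ such that $(Y,Z)$ is $\kappa$-good and $Z=\bigcup\{Y_u:u\text{ from }A\}$;
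\item[(B2)] for every definable test and every $C\subseteq M$ with $|C|<\kappa$ we have $k(A\cup C)=k(A)$.
\end{enumerate}

2) A strong map $f:A\to A'$ \emph{has $\kappa$-covers} if for every definable $Y$, $u$ from $A$, $y\in Y_u$ and $\varphi(y,z)\in L$, there is $S\subseteq Y'_{f(u)}$ with $|S|<\kappa$ and
\[
f(\varphi(y,A))\subseteq\bigcup_{y'\in S}\varphi(y',M').
\]
\end{definition}

\begin{observation}\label{union}
1) A $\kappa$-base remains one when fewer than $\kappa$ elements are added.

2) The union of a directed family of fewer than $\kappa$ maps having $\kappa$-covers has $\kappa$-covers.

3) A strong map of cardinality $<\kappa$ has $\kappa$-covers.
\end{observation}

\begin{proof}
Part (1) is clear. For (2), unite the sets $S$ given by those maps whose domain contains $u$. For (3), use a separate $y'$ for each $z\in\varphi(y,A)$.
\end{proof}

We need covers also for large maps, and bounds provide them.

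\begin{claim}\label{fincov}
Let $f:A\to A'$ be strong, $|A|<\mu$ and $A\subseteq A^+\subseteq M$. Assume that every definable test has a bound $G$ for $A^+$ such that, for each finite $\bar a$ from $A^+$, some strong extension of $f$ is defined on $G$ and $\bar a$. Then $f$ has $\kappa$-covers, even with $S$ finite.
\end{claim}

\begin{proof}
Let $Y$ and $\varphi$ be given. Take $q,N$ for $\varphi$ from \ref{facts}(3), and $\chi(y,u,w)$ for $Y$ from \ref{facts}(2). Use the definable test with $W=\{w:\chi(M,w)\subseteq Y\}$, $I=Y$, $W_{(y,u)}=\{w\in W:\chi(y,u,w)\}$ and
\[
R_w=\Big\{(u,z_1,\dots,z_q):\exists y\,\Big(\chi(y,u,w)\wedge\bigwedge_{j}\varphi(y,z_j)\Big)\Big\}.
\]
Let $G$ be as in the assumption. Fix $u$ from $A$ and $y\in Y_u$. Choose a $(G\cup\{(y,u)\})$-shattered $\bar a$ of length $k(A^+)$ from $A^+$, and a strong $g\supseteq f$ defined on $G$ and $\bar a$. Then $g(\bar a)$ is $g(G)$-shattered. For each pattern $s$ choose $w'_s\in W'_{g(G)}$ with pattern $s$ on $g(\bar a)$. The set $X=\bigcup_s\chi(M',f(u),w'_s)$ is an internal subset of $Y'_{f(u)}$.

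Let $z_1,\dots,z_q\in\varphi(y,A)$ and $x=(u,z_1,\dots,z_q)$. Then $x\in R_w$ for every $w\in W_{(y,u)}$, so \ref{obs} applies. Its conclusion is a definable property of $(x,\bar a,G)$, hence is preserved by $g$. Thus $f(x)\in R'_{w'_s}$ for some $s$. So every $q$ of the sets $X\cap\varphi(M',f(z))$, $z\in\varphi(y,A)$, have a common point. By \ref{facts}(3), any finitely many of them are met by $N$ points of $X$. As $X$ is internal and $M'$ is $\mu$-saturated, some $N$ points of $X$ meet all of them.
\end{proof}

\begin{claim}\label{realize}
Assume that $\bM,\bM'$ have the same $\kappa$-good pairs of definable relations. Let $A$ be a $\kappa$-base, $|A|<\mu$, and let $f:A\to A'$ have $\kappa$-covers. Then for every $E\subseteq M$ with $|E|<\kappa$, $f$ has an elementary extension $g$ to $A\cup E$ such that $g\rest E$ is strong.
\end{claim}

\begin{proof}
Consider the pairs $p=(e,Z)$ with $e$ a finite tuple from $E$, $Z$ definable and $e\in Z$. By (B1) choose a definable $Y^p$ and $u^p$ from $A$ such that $(Y^p,Z)$ is $\kappa$-good and $e\in Y^p_{u^p}$.

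A \emph{requirement} is a triple $\rho=(\bar e,F,\varphi)$, where $\bar e$ lists a finite subset of $E$, $F$ is a finite set of pairs $(e,Z)$ as above with $e$ from $\bar e$, and $\varphi(y,z)\in L$ with $y$ of the length of $\bar e$. There are fewer than $\kappa$ requirements. Write $y_e$ for the subtuple of $y$ in the places of $e$. The conditions $y_e\in Y^p_{u^p}$, for $p=(e,Z)\in F$, define a section over $A$ of a definable relation, and $\bar e$ lies in it. So there is a set $S_\rho$ of fewer than $\kappa$ tuples from $M'$ such that:
\begin{enumerate}
\item[(a)] if $y'\in S_\rho$ and $p=(e,Z)\in F$ then $y'_e\in(Y^p)'_{f(u^p)}$;
\item[(b)] for every $z\in\varphi(\bar e,A)$, some $y'\in S_\rho$ satisfies $\varphi(y',f(z))$.
\end{enumerate}
For fixed $p=(e,Z)$, all the requirements together give fewer than $\kappa$ tuples $y'_e$ in (a). As $((Y^p)',Z')$ is $\kappa$-good, they lie in an internal $X_p\subseteq Z'$.

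Add to the image of $\tp_L(E/A)$ under $f$ the formulas $y_e\in X_p$, for all $p=(e,Z)$. By (a) and (b) the result is finitely satisfiable. It is an $L$-type with fewer than $\mu$ variables and parameters, so it is realized in $M'$. A realization gives $g$.
\end{proof}

The map just obtained is not yet known to be strong on tuples which meet both $A$ and $E$. Condition (B2) takes care of this.

\begin{claim}\label{step}
Assume that $\bM,\bM'$ have the same $\kappa$-good pairs of definable relations. Let $A,A'$ be $\kappa$-bases of cardinality $<\mu$, and suppose that $f:A\to A'$ and $f^{-1}$ have $\kappa$-covers. Then for every $E\subseteq M$ with $|E|<\kappa$ there are $E^+\supseteq E$ of cardinality $\le|E|+\theta$ and a strong extension $g$ of $f$ to $A\cup E^+$, such that $g$ and $g^{-1}$ have $\kappa$-covers.
\end{claim}

\begin{proof}
Choose $E=E_0\subseteq E_1\subseteq\cdots$ of cardinality $\le|E|+\theta$ so that, for each definable test, $E_{n+1}$ contains the entries of a bound for $A\cup E_n$. Let $E^+=\bigcup_nE_n$, and let $g$ be given by \ref{realize} for $E^+$.
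\begin{enumerate}
\item[$(*)_1$] $g$ is strong.
\end{enumerate}
Suppose not. Then there are a definable $Z$ and $x\in Z$ from some $A\cup E_n$ with $g(x)\notin Z'$. Let $Z$ be the trace of $\varphi(d,y)$, where $\varphi(w,y)\in L$. Use the test in which $w$ and $y$ range over all tuples from $M$ of the right lengths, and
\[
R_w=\varphi(w,M),\qquad W_y=\{w:\varphi(w,y)\Leftrightarrow y\in Z\}.
\]
This is a definable test; $W_G\neq\emptyset$ because $\tp(d/M)$ is finitely satisfiable in $M$. Let $G$, with entries in $E_{n+1}$, be a bound for $A\cup E_n$. By (B2), $k:=k(A)=k(A\cup E_n)$.

Apply \ref{realize} to $f^{-1}$ and the entries of $g(G)$ and $g(x)$. We get $\tilde G,\tilde x$ from $M$ such that:
\begin{itemize}
\item $(\tilde G,\tilde x)$ and $(G,x)$ have the same $L$-type over $A$;
\item corresponding members of $G$ and $\tilde G$ agree on membership in $Z$ (recall that $g\rest E^+$ is strong);
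\item $\tilde x\notin Z$.
\end{itemize}
Choose a $(G\cup\{x\}\cup\tilde G\cup\{\tilde x\})$-shattered $\bar a$ of length $k$ from $A$. Every pattern on $\bar a$ is attained by some $w\in W_G$ with $\varphi(w,x)$. Every pattern is also attained by some $w\in W_{\tilde G}$ with $\neg\varphi(w,\tilde x)$. Once we record which members of $\tilde G$ lie in $Z$, the last statement is an $L$-formula about $(\bar a,\tilde G,\tilde x)$. So it holds of $(\bar a,G,x)$ too. Hence $\bar a^\frown\langle x\rangle$ is $G$-shattered, contradicting the choice of $G$. This proves $(*)_1$.

By symmetry, $f^{-1}$ also has a strong extension to any given finite set. Hence
\begin{enumerate}
\item[$(*)_2$] for every definable test, $k(A')$, computed in $\bM'$, is at least $k(A)$.
\end{enumerate}
[Why? Given a finite $G'\subseteq I'$, extend $f^{-1}$ strongly so as to send $G'$ to some $G''$. The image under $f$ of a $G''$-shattered tuple from $A$ is $G'$-shattered.]

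By \ref{fincov} with $A^+=A\cup E_n$, each $g\rest(A\cup E_n)$ has $\kappa$-covers. For the inverse, let $G$ from $E_{n+1}$ be a bound for $A\cup E_n$. By $(*)_1$ and (B2), no tuple of length $k(A)+1$ from $A'\cup g(E_n)$ is $g(G)$-shattered. By $(*)_2$, $g(G)$ is therefore a bound for $A'\cup g(E_n)$. So \ref{fincov} applies to the inverse as well. Finish by \ref{union}(2).
\end{proof}

\begin{theorem}[The Extension Theorem]\label{ext}
Assume:
\begin{enumerate}
\item[(a)] there are at most $\theta$ cardinals below $\mu$, and $\nu$ is a cardinal with $\theta<\nu\le\mu$;
\item[(b)] for every $\kappa$, $\bM$ and $\bM'$ have the same $\kappa$-good pairs of definable relations;
\item[(c)] in each of $\bM,\bM'$, for every $\kappa$ and every definable $Z$, the conclusion of \ref{cover} holds with $Y$ definable;
\item[(d)] $A_0,A'_0$ are $\theta^+$-bases of cardinality $<\nu$, and $f_0:A_0\to A'_0$ and $f_0^{-1}$ have $\theta^+$-covers.
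\end{enumerate}
Let $X\subseteq M$ and $X'\subseteq M'$ have cardinality $\le\nu$. Then $f_0$ has a strong extension $f$ of cardinality $\le\nu$ with $X\subseteq\Dom(f)$ and $X'\subseteq\Rang(f)$. If $\nu<\mu$, we can add that $f$ and $f^{-1}$ have strong extensions to any given finite set.
\end{theorem}

\begin{proof}
For each cardinal $\rho$ with $\theta<\rho\le\nu$ and $\rho<\mu$, choose $B_\rho\subseteq M$ of cardinality $\le\rho$ such that $A_0\cup B_\rho$ is a $\rho^+$-base. For (B1) use (c). For (B2) include, for each definable test, a set $C$ of cardinality $\le\rho$ maximizing $k(A_0\cup C)$. Add $X$ to $B_\nu$; if $\nu=\mu$ just let $B_\nu=X$. List each $B_\rho$ in a sequence of length $\le\rho$. Do the same in $M'$.

Let $\kappa_\xi=(|\xi|+\theta)^+$. We build an increasing continuous sequence of strong maps $f_\xi:A_\xi\to A'_\xi$, for $\xi\le\nu$, such that:
\begin{itemize}
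\item $|A_\xi\setminus A_0|\le|\xi|+\theta$;
\item if $\xi<\mu$ then $f_\xi$ and $f_\xi^{-1}$ have $\kappa_\xi$-covers;
\item for every $\rho$, $A_\xi$ contains the members of $B_\rho$ of index $<\xi$, and likewise for $A'_\xi$.
\end{itemize}
These conditions make $A_\xi$ and $A'_\xi$ into $\kappa_\xi$-bases for $\xi<\mu$. Indeed, use \ref{union}(1), together with (d) if $|\xi|\le\theta$, and with $B_{|\xi|}\subseteq A_\xi$ otherwise.

At a successor step at most $\theta$ elements have to be added on each side, by (a). So apply \ref{step} once in each direction. At a limit step use \ref{union}(2). Let $f=f_\nu$. The last assertion follows from \ref{step} with $\kappa=\nu^+$.
\end{proof}

\section{Types over special models}

Here $\lambda=2^{<\lambda}>|T|$ and $\sigma=\cf(\lambda)$. So either $\lambda=\lambda^{<\lambda}$ or $\lambda$ is a singular strong limit. We work inside a $\lambda^+$-saturated model $\gC$.

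\begin{definition}\label{frame}
1) For singular $\lambda$, a \emph{frame} is an elementary chain $\langle M_i:i<\sigma\rangle$ of models of cardinality $<\lambda$, together with regular cardinals $\mu_i>|T|+\sigma+|M_{<i}|$ cofinal in $\lambda$, where $M_{<i}=\bigcup_{j<i}M_j$. It has to be of one of two kinds:
\begin{itemize}
\item \emph{exact}: each $M_i$ is saturated of cardinality $\mu_i$;
\item \emph{loose}: each $M_i$ is $\mu_i^+$-saturated.
\end{itemize}
We write $M=\bigcup_iM_i$ and $\mu_{<i}=\sup_{j<i}\mu_j$.

2) For regular $\lambda$, a frame has a single level $M=M_0$, saturated of cardinality $\lambda$. We call it exact.
\end{definition}

For singular $\lambda$ the union of a frame is special. By the uniqueness of special models (\cite[\S5.1]{CK}), every special model of cardinality $\lambda$ is the union of a loose frame, with $\mu_0$ as large as we like below $\lambda$.

\begin{hypothesis}
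$\langle M_i\rangle$ and $\langle M'_i\rangle$ are frames of the same kind with the same $\mu_i$, and one of the following holds.
\begin{enumerate}
\item[(R)] $\lambda$ is regular.
\item[(N)] $\lambda=\aleph_\alpha$ is singular and $\alpha<\lambda$. Let $\theta_0=|T|+|\alpha|$; note that $\sigma\le\theta_0$.
\item[(S)] $\lambda$ is singular, $T$ is stable and the frames are exact. Let $\theta_0=|T|+\sigma$.
\end{enumerate}
$D,D'$ denote subsets of $\gC$ of cardinality $<\lambda$. For loose frames we consider only $D$ with $|D|+\theta_0<\mu_0$.
\end{hypothesis}

Let $M_i[D]$ be the expansion of $M_i$ by the traces of all $L(D)$-formulas.

\begin{definition}
Let $f:D\to D'$ be elementary.

1) $f$ is \emph{extendable} if it has an elementary extension mapping $M$ onto $M'$ and, for exact frames, each $M_i$ onto $M'_i$.

2) $f$ is \emph{faithful} if for every $i$, the vocabularies being identified by $f$:
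\begin{itemize}
\item $f(D\cap M_i)=D'\cap M'_i$ and $M_i[D]\equiv M'_i[D']$;
\item these two structures have the same $\kappa$-good pairs of definable relations, for $\kappa=\lambda$ in case (R), and for all regular $\kappa\in(\theta_0,\lambda)$ in case (N).
\end{itemize}
\end{definition}

\begin{definition}\label{closed}
1) In case (N), let $\theta=|D|+\theta_0$. We call $D$ \emph{closed} if for every $i$:
\begin{enumerate}
\item[(a)] if $\mu_i\le\theta$ then $M_i\subseteq D$;
\item[(b)] every definable relation of $M_i[D]$ is the trace of an $L(D)$-formula;
\item[(c)] for every regular $\kappa\in(\theta_0,\lambda)$ and every $Z$ definable in $M_i[D]$, the conclusion of \ref{cover} holds with $Y$ definable;
\item[(d)] there is $B_i\subseteq M_{<i}$ with $|B_i|\le\mu_{<i}$ such that $P\cup(D\cap M_i)$ is a $\theta^+$-base of $M_i[D]$ whenever $B_i\subseteq P\subseteq M_{<i}$ and $|P|\le\mu_{<i}$;
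\item[(e)] for every definable test of $M_i[D]$ and finite $C\subseteq D\cap M_i$, the set $C$ and each set $M_j\cup C$, $j<i$, have a bound with entries in $D$.
\end{enumerate}

2) In case (S), $D$ is closed if (a) holds and the trace on $M_i$ of every $L(D)$-formula is $L$-definable over $D\cap M_i$.

3) In case (R), $D$ is closed if (b) holds and $D\cap M$ is a $\lambda$-base of $M[D]$.
\end{definition}

\begin{claim}\label{closure}
There is an operation $\cl$, depending on the frame, such that:

1) $\cl(D)\supseteq D$ is closed and of cardinality $<\lambda$; for singular $\lambda$, $|\cl(D)|\le|D|+\theta_0$.

2) If the frame is exact, $\delta<\sigma$ is a limit ordinal and $\langle D_\xi:\xi<\delta\rangle$ is increasing with $\cl(D_\xi)\subseteq D_{\xi+1}$, then $\bigcup_\xi D_\xi$ is closed.
\end{claim}

\begin{proof}
Consider case (N). A definable relation or test of $M_i[D]$ is given by one of $|T|$ first order schemes and a finite tuple from $D$. For each scheme, tuple, level $i$ and cardinal $\theta\in[\theta_0,\lambda)$, fix the following witnesses:
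\begin{itemize}
\item for a relation $Z$: parameters defining $Z$, by \ref{facts}(1); parameters defining a $Y$ as in \ref{cover} for $\kappa=\theta^+$; and the parameters of at most $\theta$ sections of $Y$ which cover $Z$;
\item for a test: the set $C$ from a pair $(B,C)$ which maximizes $k(B\cup C)$ subject to $B\subseteq M_{<i}$, $|B|\le\mu_{<i}$, $C\subseteq M_i$ and $|C|\le\theta$;
\item for a test and a finite subset of $M_i$: the bounds asked for in (e);
\item the set $M_i$, if the frame is exact and $\mu_i\le\theta$.
\end{itemize}
List each set of witnesses in length $\le\theta$. There are at most $\theta_0$ cardinals below $\lambda$, so we obtain finitary functions $H_{t,\eta}$ on $\gC$, for $t<\theta_0$ and $\eta<\lambda$, where $\eta$ is the place in the list.

Suppose that $\theta=|D|+\theta_0$ and $D$ is closed under $H_{t,\eta}$ for all $t$ and all $\eta<\theta$. Then $D$ is closed. Clauses (a), (b) and (e) are clear. Clause (c) holds as every regular cardinal in $(\theta_0,\lambda)$ is a successor. For (d), let $B_i$ be the union of the sets $B$ chosen above for this $\theta$ and the tests definable in $M_i[D]$. It has cardinality $\le\mu_{<i}$, because either $|M_{<i}|\le\mu_{<i}$ or $\theta<\mu_0\le\mu_{<i}$. Then (B1) is clear, and (B2) follows from maximality.

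Let $\cl(D)$ be the closure of $D$ under the $H_{t,\eta}$ with $\eta<|D|+\theta_0$. Both assertions follow.

Case (S) is the same, using definability of types; no dependence on $\theta$ is needed, apart from listing each $M_i$ in length $\mu_i$. In case (R), attach to each finite tuple fewer than $\lambda$ witnesses: for (b), for \ref{cover} with $\kappa=\lambda$, and for each test a set of cardinality $<\lambda$ on which $k$ is maximal. Close under this assignment, using the regularity of $\lambda$.
\end{proof}

\begin{theorem}[The Conjugacy Theorem]\label{conj}
If $D,D'$ are closed for their respective frames, then every faithful $f:D\to D'$ is extendable.
\end{theorem}

\begin{proof}
By \ref{closed}(b), which holds also in case (S), and since $M_i[D]\equiv M'_i[D']$, a partial map $h$ from $M_i$ to $M'_i$ is strong for these structures iff $h\cup f$ is elementary.

\emph{Case (R).} Start from $f\rest(D\cap M)$ and go back and forth $\lambda$ times, using \ref{step} with $\kappa=\mu=\lambda$. Its assumptions hold at each step by \ref{union}(1),(3).

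\emph{Case (S).} We build an increasing sequence of isomorphisms $h_i:M_i\to M'_i$ with $h_i\cup f$ elementary. If $\mu_i\le|D|+\theta_0$, let $h_i=f\rest M_i$. Otherwise use saturation to extend $\bigcup_{j<i}h_j\cup f\rest(D\cap M_i)$ to an isomorphism $h_i$. It is strong, since the traces are defined over $D\cap M_i$, and over $D'\cap M'_i$ by the corresponding formulas.

\emph{Case (N).} Let $\theta=|D|+\theta_0$. Fix the sets $B_l$ of \ref{closed}(d), each listed in length $\le\mu_{<l}$, and likewise on the other side. We build increasing maps $h_i:P_i\to P'_i$, with $P_i\subseteq M_i$, $P'_i\subseteq M'_i$ and $|P_i|\le\mu_i$. We demand the following, together with the symmetric conditions:
\begin{enumerate}
\item[$(\alpha)$] $h_i\cup f$ is elementary;
\item[$(\beta)$] for every finite $\bar a$ from $M_i$, some elementary extension of $h_i\cup f$ maps $\bar a$ into $M'_i$;
\item[$(\gamma)$] $P_i$ contains $M_{<i}$ and, for every $l>i$, the members of $B_l\cap M_i$ of index $<\mu_i$;
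\item[$(\delta)$] if the frames are exact then $P_i=M_i$.
\end{enumerate}
Then $f\cup\bigcup_ih_i$ is the required extension.

If $\mu_i\le\theta$, the frames are exact and we take $h_i=f\rest M_i$. So assume $\mu_i>\theta$. Let $P=\bigcup_{j<i}P_j$ and
\[
f_0=\bigcup_{j<i}h_j\ \cup\ f\rest(D\cap M_i).
\]
This map is strong from $M_i[D]$ to $M'_i[D']$ and has cardinality $<\mu_i$. We have $|P|\le\mu_{<i}$, and $B_i\subseteq P$ by $(\gamma)$. So $\Dom(f_0)$ is a $\theta^+$-base, and similarly so is $\Rang(f_0)$.

Next, $f_0$ is the directed union of the at most $\theta$ maps $h_j\cup f\rest C$, where $j<i$ and $C\subseteq D\cap M_i$ is finite. To each of them \ref{fincov} applies with $A^+=M_j\cup C$, by \ref{closed}(e) and by $(\beta)$ for $j$. If $i=0$, use $f\rest C$ and $A^+=C$ instead. So $f_0$ has $\theta^+$-covers by \ref{union}(2), and similarly so has $f_0^{-1}$.

Now apply \ref{ext} with $\nu=\mu_i$. For exact frames take $\mu=\mu_i$, $X=M_i$ and $X'=M'_i$; then $(\beta)$ is trivial. For loose frames take $\mu=\mu_i^+$, and let $X,X'$ be the sets named in $(\gamma)$; then $(\beta)$ is the last assertion of \ref{ext}.
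\end{proof}

Taking the two frames equal, call two tuples \emph{conjugate} if the map from one to the other is extendable.

\begin{conclusion}\label{concl}
1) Let $\gamma<\lambda$. In case (R) there are at most $\lambda$ conjugacy classes of $\gamma$-tuples. In cases (N) and (S) there are at most $2^\theta$, where $\theta=|\gamma|+\theta_0$; for loose frames we assume $\theta<\mu_0$.

2) Let the frames be exact, with operations $\cl$ and $\cl'$, and let $\delta<\sigma$ be a limit ordinal. Let $\langle f_\xi:\xi<\delta\rangle$ be an increasing sequence of extendable maps with $\cl(\Dom f_\xi)\subseteq\Dom f_{\xi+1}$ and $\cl'(\Rang f_\xi)\subseteq\Rang f_{\xi+1}$. Then $\bigcup_\xi f_\xi$ is extendable.
\end{conclusion}

\begin{proof}
1) In the singular cases, extend the tuple to a list of length $\gamma+\theta$, repetitions allowed, of a closed set $D$. Record its $L$-type, which entries lie in which $M_i$, the theories of the $M_i[D]$, and, in case (N), their $\kappa$-good pairs. There are at most $2^\theta$ possible records. Equal records give a faithful map, so \ref{conj} applies. In case (R) the length of the list varies below $\lambda$, and there are at most $2^{<\lambda}=\lambda$ records.

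2) Each $f_\xi$ is faithful, as its extension induces isomorphisms of the expanded levels. Every instance of faithfulness involves only finitely many elements of the domain, so the union is faithful. Its domain and range are closed by \ref{closure}(2). Apply \ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Write $M$ as the union of a loose frame with $\mu_0>\theta$, and use \ref{concl}(1).
\end{proof}

\section{Singular fixed points}

In \S3 we needed few cardinals below $\lambda$. If there are $\lambda$ of them, we can use them to diagonalize. In this section $T$ need not be dependent.

\begin{theorem}\label{fixed}
Let $T$ have the strict order property, and let $\lambda=\aleph_\lambda>|T|$ be a singular strong limit of cofinality $\sigma$. Let $M\prec N\prec\gC$, where $M$ is special and $|M|=|N|=\lambda$. Then there is $Y\subseteq\gC$ with $|Y|\le2^\sigma$ such that no elementary map from $M\cup Y$ into $N$ maps $M$ onto $M$.
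\end{theorem}

\begin{proof}
Fix a preorder $\le$ on $n$-tuples, definable without parameters, with an infinite strictly decreasing chain. Write $M$ as the union of a loose frame. Write $N=\bigcup_{\xi<\sigma}X_\xi$, increasing, with $|X_\xi|<\lambda$.

For $Z\subseteq M^n$ let $\ci(Z)$ be the least cardinality of a coinitial subset of $(Z,\le)$. Let $\mathcal S_\xi$ be the family of those $Z\subseteq M^n$ for which membership of a tuple from $M$ depends only on its type over $X_\xi$. Then $|\mathcal S_\xi|<\lambda$. There are $\lambda$ regular cardinals below $\lambda$, so we can choose
\begin{enumerate}
\item[$(*)_1$] an infinite regular $\nu_\xi<\lambda$ different from $\ci(Z)$ for all $Z\in\mathcal S_\xi$.
\end{enumerate}

Call a partial type $r(y)$ \emph{deep} if it has an infinite strictly decreasing sequence of realizations. By compactness, an increasing union of deep types is deep. For $t\in{}^{\sigma>}\sigma$ we choose a deep type $r_t$ over some level of $M$, increasing with $t$. Start with the empty type, and take unions at limits; a union of fewer than $\sigma$ levels lies in a level.

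Suppose $r_t$ is given and $t$ has length $\xi$. In a high enough level choose a strictly decreasing sequence $\langle a_\gamma:\gamma<\nu_\xi\rangle$ of realizations of $r_t$. Let $q_t$ be its average type over $M$ along a uniform ultrafilter on $\nu_\xi$. Then $q_t\supseteq r_t$, and $q_t$ is deep, since each of its formulas holds of infinitely many $a_\gamma$. For $j<\sigma$ let
\[
r_{t^\frown\langle j\rangle}=r_t\cup(q_t\rest M_j).
\]
Also let $Z_t=\{b\in M^n:(y\le b)\in q_t\}$. This is the set of $b$ lying above some $a_\gamma$, so
\begin{enumerate}
\item[$(*)_2$] $\ci(Z_t)=\nu_\xi$.
\end{enumerate}

For $\eta\in{}^\sigma\sigma$ let $y_\eta$ realize $\bigcup_\xi r_{\eta\rest\xi}$, and let $Y$ be the set of entries of these tuples. Suppose that $g:M\cup Y\to\gC$ is elementary, with range in $N$ and $g(M)=M$.
\begin{enumerate}
\item[$(*)_3$] There are $s\in{}^{\sigma>}\sigma$ and $\zeta<\sigma$ such that every $t\in{}^{\sigma>}\sigma$ extending $s$ extends to some $\eta$ with $g(y_\eta)$ from $X_\zeta$.
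\end{enumerate}
[Why? Otherwise we build in $\sigma$ steps an $\eta$ such that $g(y_\eta)$ is from no $X_\zeta$.]

Take $t$ extending $s$, of length $\xi\ge\zeta$. Let $b,c\in M^n$ be such that $g(b),g(c)$ have the same type over $X_\xi$. Choose $j$ with $b,c$ from $M_j$, and $\eta$ extending $t^\frown\langle j\rangle$ with $g(y_\eta)$ from $X_\zeta$. As $y_\eta$ realizes $q_t\rest M_j$,
\[
b\in Z_t\iff g(y_\eta)\le g(b)\iff g(y_\eta)\le g(c)\iff c\in Z_t.
\]
So $g(Z_t)\in\mathcal S_\xi$. But $\ci(g(Z_t))=\nu_\xi$ by $(*)_2$, contradicting $(*)_1$.
\end{proof}

\section{Consequences for generic pairs}

Assume $\lambda=2^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$. Let $\sigma=\cf(\lambda)$, so $\lambda^{<\sigma}=\lambda$. Let $\langle N_\alpha:\alpha<\lambda^+\rangle$ be as in \S0, and let $\gC$ be its union.

Choose an increasing continuous chain $\langle\gB_\alpha:\alpha<\lambda^+\rangle$ of elementary submodels of a large $(H(\chi),\in)$, each of cardinality $\lambda$. We ask that $\lambda+1\subseteq\gB_0$, that $T$ and $\langle N_\alpha\rangle$ belong to $\gB_0$, and that $\gB_{\alpha+1}$ contains $\alpha$ and is closed under sequences of length $<\sigma$. Let
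\[
E=\{\delta<\lambda^+:\gB_\delta\cap\lambda^+=\delta\},\qquad S=\{\delta\in E:\cf(\delta)=\sigma\}.
\]
Then $E$ is a club.

For singular $\lambda$, fix regular cardinals $\mu_i>|T|+\sigma+\sup_{j<i}2^{\mu_j}$, for $i<\sigma$, cofinal in $\lambda$. If possible, choose them so that $T$ has a saturated model of each cardinality $\mu_i$. We call this, and also the case of regular $\lambda$, the \emph{exact case}.

\begin{claim}\label{club}
Let $\delta\in S$.

1) $\gC\cap\gB_\delta=N_\delta$, and $\gB_\delta$ is closed under sequences of length $<\sigma$.

2) $N_\delta=\bigcup_{\xi<\sigma}X_\xi$ for some $X_\xi\in\gB_\delta$ of cardinality $<\lambda$.

3) $N_\delta$ is the union of a frame with the given $\mu_i$, which is exact in the exact case and loose otherwise.
\end{claim}

\begin{proof}
Part (1) is immediate. For (2), $N_\delta$ is the union of $\sigma$ models $N_\alpha\in\gB_\delta$, and each of these is a union of $\sigma$ members of $\gB_\delta$ of cardinality $<\lambda$.

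3) If $\lambda$ is regular, each subset of $N_\delta$ of cardinality $<\lambda$ belongs to $\gB_\delta$. So do the at most $\lambda$ types over it, which are therefore realized in $N_\delta$.

If $\lambda$ is singular, choose inductively $M_i\in\gB_\delta$ with $M_i\prec\gC$, containing $M_{<i}$ and every $X_\xi$ with $\xi\le i$ and $|X_\xi|\le\mu_i$. We take $M_i$ saturated of cardinality $\mu_i$ in the exact case, and $\mu_i^+$-saturated of cardinality $\le2^{\mu_i}$ otherwise. This is possible by (1) and elementarity, and $M_i\subseteq N_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Clause (A).} An unstable dependent theory has the strict order property (\cite[II, \S4]{Shc}). Let $E_1$ be any club, and fix $\alpha\in S\cap E_1$. Then $N_\alpha$ is special by \ref{club}(3).

Suppose that the pairs $(N_\beta,N_\alpha)$, for $\alpha<\beta\in S\cap E_1$, have at most $\lambda$ isomorphism types. Then one type, say that of $(N,N_\alpha)$, occurs for unboundedly many $\beta$. Every $Y\subseteq\gC$ of cardinality $\le\lambda$ lies in such an $N_\beta$. So some elementary map sends $N_\alpha\cup Y$ into $N$ and $N_\alpha$ onto itself, contradicting \ref{fixed}.

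\emph{Clause (B).} By $(*)$ and the remark after the theorem, one of two things holds. Either we are in the exact case and one of (R), (N), (S) applies, or $\sigma=\aleph_0$ and (N) applies.

Let $\alpha<\beta$ and $\alpha'<\beta'$ be from $S$. Put $M=N_\alpha$, $\gB=\gB_\beta$, $M'=N_{\alpha'}$ and $\gB'=\gB_{\beta'}$. By \ref{club}(3) and elementarity, choose in $\gB$ a frame for $M$ and, in the exact case, an operation $\cl$ for it. Do the same for $M'$ in $\gB'$. The empty map is extendable: for exact frames we extend isomorphisms level by level, and otherwise we use the uniqueness of special models.

An \emph{approximation} is a pair of sequences $\bar d\in\gB$ and $\bar d'\in\gB'$ of elements of $\gC$, of the same length $<\lambda$, such that $\bar d\mapsto\bar d'$ is extendable. Their entries lie in $N_\beta$ and $N_{\beta'}$ respectively.
\begin{enumerate}
\item[$\boxplus$] If $(\bar d,\bar d')$ is an approximation and $X\in\gB$ is a subset of $\gC$ of cardinality $<\lambda$, then some approximation $(\bar e,\bar e')$ extends it and has $X\subseteq\Rang(\bar e)$. The same holds with the sides interchanged.
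\end{enumerate}
[Why? Choose $\bar e\in\gB$ of length $\gamma<\lambda$ which extends $\bar d$ and lists $X$. As $\bar d\mapsto\bar d'$ is extendable and $\gC$ is $\lambda^+$-saturated, there is $\bar e^*$ from $\gC$ extending $\bar d'$ such that $\bar e\mapsto\bar e^*$ is extendable.

There are at most $\lambda$ conjugacy classes of $\gamma$-tuples over $M'$, by \ref{concl}(1) in the exact case and by Theorem \ref{count} otherwise. The set of these classes belongs to $\gB'$, and $\lambda+1\subseteq\gB'$. So the class of $\bar e^*$ belongs to $\gB'$. It has a member extending $\bar d'$, hence by elementarity it has such a member $\bar e'\in\gB'$.]

Now build an increasing continuous chain of approximations of length $\sigma$, starting from the empty one. At step $\xi+1$ use $\boxplus$ twice, to include on each side the set $X_\xi$ of \ref{club}(2). In the exact case include also, on each side, the result of applying $\cl$, respectively $\cl'$, to the set listed at step $\xi$.

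Limit steps occur only if $\sigma>\aleph_0$, hence only in the exact case. There the union is extendable by \ref{concl}(2), and its two sequences belong to $\gB$ and $\gB'$ by \ref{club}(1).

The union of the chain is an isomorphism from $N_\beta$ onto $N_{\beta'}$. An extendable map sends an element into $M'$ iff that element lies in $M$. So $(N_\beta,N_\alpha)\cong(N_{\beta'},N_{\alpha'})$, and $E$ witnesses $\bn_{\lambda,2}(T)=1$.
\end{proof}

We have not settled the following.

\begin{question}
1) Can $(*)$ be omitted from Theorem \ref{main}(B)? For unstable $T$ it is needed only at the limit steps above.

2) Can an independent theory have $\bn_{\lambda,2}(T)=1$ for a singular strong limit $\lambda$? The proof of (A) excludes this when $\lambda=\aleph_\lambda$ and $T$ has the strict order property.

3) Does (B) hold in singular cardinals for longer tuples of models?
\end{question}

\end{document}
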